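# The Optimal Exponent of Tree Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $\varepsilon>0$ and all sufficiently large $k$, every $n$-point metric space has a cover by $k$ trees with distortion $O_k(n^{(1+\varepsilon)/k^2})$. This matches the lower bound $\Omega_k(n^{1/(k-1)^2})$ of Chen, Huang, Tan, and Xu, so the optimal exponent is $(1+o(1))/k^2$. The exponent was previously known up to a constant factor. It follows that their agreement index is $(1-o(1))k^2$ for all primes $p\ge k-1$.

The trees come from a nearly perfect block design that changes gradually from place to place in the metric. We construct it with a continuous version of the method of conditional expectations.

## 1 Introduction

Let $(X,d_X)$ be a metric space with $n$ points. An *$(\alpha,k)$-tree cover* consists of $k$ weighted trees on $X$ such that no tree contracts a distance, and each distance is stretched by at most $\alpha$ in some tree. Let $e(k)$ be the infimum of all $c$ such that every $n$-point metric has an $(O_k(n^c),k)$-tree cover.

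Rabinovich and Raz [RR98] showed that $e(1)=1$, and Bartal, Fandina, and Neiman [BFN22] proved $e(k)\le 1/k$. The lower bounds come from topology. Chen, Tan, and Xu [CTX26] obtained $e(k)\ge 2^{1-k}$, and Chen, Huang, Tan, and Xu [CHTX26] improved this to $e(k)\ge 1/(k-1)^2$ for $k\ge3$. Petruschka, Petruschka, and Tzalik [PPT26] then proved $e(3)=1/4$ and $e(k)=O(1/k^2)$.

Since the remaining constant is in the exponent, the two bounds on the distortion still differ by a power of $n$. This leaves the following question.

> *What is the true exponent, and does the topological obstruction find it?*

### 1.1 Our Results

We show that the obstruction is asymptotically exact.

**Theorem 1.1.** *For every $\varepsilon>0$ and every sufficiently large $k$, every $n$-point metric has a size-$k$ tree cover with distortion $O_k(n^{(1+\varepsilon)/k^2})$. Consequently,*
$$e(k)=\frac{1+o(1)}{k^2}.$$

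The statement is asymptotic in $k$. Our proof needs $k$ to be very large, and it does not give the exact value of $e(k)$ for an individual $k$.

The lower bound of [CHTX26] goes through the *agreement index* $\operatorname{ind}_{\mathbb Z_p}(|I_{p,k}|)$. This is the equivariant index of the complex of pairwise agreeing families of words in $\mathbb Z_p^k$. They prove that $e(k)\ge 1/(\operatorname{ind}_{\mathbb Z_p}(|I_{p,k}|)+1)$ for every prime $p$. They also prove that the index is $\Omega(k^{\log_3 4})$, and at most $(k-1)^2-1$ when $p\ge k-1$. Theorem 1.1 therefore determines the index asymptotically.

**Corollary 1.2.** *Uniformly over primes $p\ge k-1$, we have $\operatorname{ind}_{\mathbb Z_p}(|I_{p,k}|)=(1-o(1))k^2$. The lower bound holds for all primes.*

### 1.2 Related Work

**Ramsey tree covers.** If one tree must serve all pairs containing a given point, the optimal exponent is $1/k$ [BFN22]. The upper bound of [PPT26] is a reduction from this setting. We use their nearest-point argument in Lemma 4.5.

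**Structured metrics.** For constant distortion, the optimal number of trees is three for planar and minor-free graphs [LPTT26], and $d$ for subsets of $\mathbb R^d$ [CK26].

**Packing and rounding.** Our designs are built in the manner of Rödl's nibble [Röd85]. Our rounding theorem is a parametrized form of the method of conditional expectations [Rag88]. Its proof borrows the idea of moving orthogonally to the gradient, along favorable directions of the Hessian, from work on spin glasses [Sub18, Sel20].

### 1.3 Organization

Section 2 outlines the argument and Section 3 collects standard tools. Section 4 defines stable designs and converts them into tree covers. Section 5 proves the rounding theorem. Section 6 constructs stable designs and proves Theorem 1.1.

## 2 Technical Overview

Suppose that we aim for distortion about $n^{1/m}$ with $k$ trees. We need $m$ close to $k^2$.

### 2.1 The Approaches of [CHTX26] and [PPT26]

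At one scale, record the clusters containing a point as a word of length $k$. Nearby points need words that agree somewhere. Roughly, the topological argument finds a location where every tree has about $m/k$ equally popular clusters. Two random words there agree in about $k^2/m$ trees on average, which forces $m\lesssim k^2$.

To approach equality, almost every two words at such a location must agree exactly once. In other words, they must form a nearly perfect design. The construction of [PPT26] instead arranges $m$ Ramsey trees in a square and uses its rows and columns. Its bipartite step alone takes $2\sqrt m$ trees.

### 2.2 From Random Partitions to Designs

Each point will choose one of $N=\Theta(k)$ *types*. In each tree the types are grouped into *blocks* of a large constant size $L$, and each block has its own random partitions of $X$.

Near a cluster boundary, the members of a block leave their partition one after another. A nearby boundary therefore cuts the block into two intervals, and both intervals remain useful. Every point is near at most $m$ boundaries in total.

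When $L$ is large, there are far fewer than $m$ blocks, so the $Nk$ memberships fall into about $m$ intervals. By Cauchy–Schwarz, the intervals contain at least about $(Nk)^2/m$ ordered pairs of types. If pairs are rarely repeated, then $k\approx\sqrt m$ trees cover nearly all $N^2$ pairs.

### 2.3 Choosing the Design Continuously

Avoiding repeated pairs requires choosing the members after seeing the cuts. The cuts range over a space of dimension $O(k^2)$, and nearby points must make almost the same choices. There are $\Theta(Lk^2)$ choices, which is much more than the dimension.

Theorem 5.1 shows that, in this situation, a round of independent random choices can be made for all parameter values at once, with few choices changing near any parameter. We apply it to a nibble whose number of rounds does not depend on $L$.

### 2.4 From One Scale to All Scales

We update the design only a bounded number of times, in order to handle the scales at which a point is near many boundaries. At all other scales, a fixed redundant code suffices, and it uses only $O(\varepsilon k)$ trees.

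| | [CHTX26] | [PPT26] | This paper |
|---|---|---|---|
| Bound on $e(k)$ | $\ge 1/(k-1)^2$ | $O(1/k^2)$ | $\le(1+o(1))/k^2$ |
| Local structure | Intersecting families | Rows and columns | Nearly perfect designs |
| Main tool | Dold's theorem | Greedy matching | Continuous rounding |

## 3 Preliminaries

Write $(x)_+=\max\{x,0\}$ and $\operatorname{clip}(x)=\min\{1,(x)_+\}$. Averages over finite sets are uniform unless a distribution is specified.

A function on $\Omega^M$ is *$\Lambda$-Lipschitz* if changing one coordinate changes it by at most $\Lambda$. Under a product distribution, such a function satisfies [McD89]
$$\ln\mathbb E e^{\theta f}\le\theta\,\mathbb Ef+\theta^2\Lambda^2M/8.\tag{3.1}$$
This gives the usual tail bounds, and also $\mathbb E(f-\mathbb Ef)_+=O(\Lambda\sqrt M)$.

For fixed $s$, a $K_{s,s}$-free graph on $N$ vertices has $o(N^2)$ edges [KST54].

The *cut norm* of a function $g$ of two variables is $\max_{S,S'}|\mathbb E\,g\,1_{S\times S'}|$. We use the regularity lemma [Sze78] in the following form. The sides of a bipartite graph can be divided into $O_\eta(1)$ parts so that, after subtracting the density on each pair of parts, the cut norms of the restrictions to these pairs sum to at most $\eta$.

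**Lemma 3.1** ([MN07, Lemma 3.1], analyzing the partitions of [CKR04])**.** *For every $\Delta>0$ there is a random partition $P$ of $X$ into sets of diameter at most $\Delta$ such that, for $u\in X$ and $0<t\le\Delta/8$,*
$$\Pr[B(u,t)\not\subseteq P(u)]\le\frac{16t}{\Delta}\ln\frac{|B(u,\Delta)|}{|B(u,\Delta/8)|}.$$

**Lemma 3.2.** *Let $P_0=\{X\},P_1,\dots$ be nested partitions ending in singletons. Suppose the parts of $P_\ell$ have diameter at most $\Delta_\ell$, where $\Delta_{\ell+1}\le\Delta_\ell/2$. Then some non-contracting tree on $X$ puts any two points of a part of $P_\ell$ at distance at most $4\Delta_\ell$.*

*Proof.* Order $X$. Join the first point of each part to the first point of its parent part, if they differ, with weight equal to their distance. Every point of a part of $P_\ell$ reaches the first point of that part by a path of length at most $\sum_{\ell'\ge\ell}\Delta_{\ell'}\le2\Delta_\ell$. ∎

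## 4 Distortion Upper Bounds from Stable Designs

From now on, fix $0<\varepsilon<1/10$ and put
$$m=\lfloor(1-5\varepsilon)k^2\rfloor,\qquad \tau=\lceil100/\varepsilon^3\rceil,\qquad J=\tau^2.$$

Consider a finite set of *blocks*. Each block has a *position*, which will become a tree, and a *stage* in $[J]$. It has $L$ *seats* in a row, and its *link* $r$ joins seats $r$ and $r+1$. A *run* is a set of at most three consecutive links of one block.

**Definition 4.1 (Histories).** A *snapshot* is a vector $x\in[0,1]^{\text{links}}$ whose entries below $1$ can be covered by $m$ runs. It is *sharp* if each link with value in $(0,1)$ is an end link of its block or is adjacent to a link of value $0$.

A *history* of length $j\le J$ is a sequence of snapshots $z=(x^1\ge\dots\ge x^j)$. It is sharp if $x^j$ is sharp. Let $Z_j$ be the set of histories of length $j$.

Both $Z_j$ and its sharp subset are compact. They lie in a finite union of affine subspaces of dimension at most $3mJ$.

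**Definition 4.2 (Stable Design).** A *design* on the set of types $[N]$ specifies, for each block of stage $j$ and each $z\in Z_j$, which types sit in which seats. Types may share a seat. Along every history of length $J$, each type has at most one seat in each position.

The design is *stable* if there is a $\gamma>0$ with the following property. Each sharp $z\in Z_j$ has a set $Y(z)$ of at most $N/(2J)$ types and a graph $R(z)$ on $[N]$ of maximum degree at most $\varepsilon k/(20J)$ such that:

> Let $z'\in Z_j$ be sharp with $\|z-z'\|_\infty\le\gamma$. Let $t\notin Y(z)$ and $t'\notin Y(z')$ be distinct and nonadjacent in $R(z)$. Then some block of stage at most $j$ seats $t$ under $z$ and seats $t'$ under $z'$. Moreover, both seats lie in an interval of at least two seats whose links all exceed $1/2$ in the last snapshot of $z$.

**Theorem 4.3 (Tree Covers from Stable Designs).** *Let $k$ be large in terms of $\varepsilon$. Suppose a stable design has $k'$ positions and $25k/\varepsilon\le N\le k^2$ types. Then every $n$-point metric has a cover by at most $k'+3\varepsilon k$ trees with distortion $O_k(n^{1/m+\varepsilon/k^2}\log n)$.*

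We regard the design as fixed for each $k$. Let $b$ be the largest multiple of $\tau^3$ not exceeding $\varepsilon k$, so that $b\ge0.9\varepsilon k$. Put
$$D=\frac{b^2}{50\tau},\qquad\beta=\frac{\min\{\gamma,1\}}{2b^2}.$$

### 4.1 Random Partitions

For a sufficiently large constant $c$ depending on the design, let
$$W=8n^{\varepsilon/k^2},\qquad U=c\,n^{1/m}\ln n,\qquad\Delta_\ell=W^{-\ell}\operatorname{diam}X,\qquad w_\ell=\Delta_\ell/U.$$
We use levels $\ell=1,2,\dots$ until $\Delta_\ell$ is below the minimum distance. The *level of a pair* $u\ne v$ is the largest $\ell\ge1$ with $d_X(u,v)\le\beta w_\ell$, or $0$ if there is none.

In each tree, each point will have a label at every level. Points with equal level-$\ell$ labels will be within distance $\Delta_\ell$. A point for which we specify nothing gets private labels. A tree *covers* a pair of level $\ell$ if their labels agree at all levels up to $\ell$. Apply Lemma 3.2 to the successive common refinements of the labelings. A covered pair then has distortion at most $4UW/\beta$. It therefore suffices to cover all pairs.

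A *hierarchy* $\mathcal H$ consists of an independent partition from Lemma 3.1 for each $\Delta_\ell$. We use $O_k(1)$ independent hierarchies, whose roles are specified below. A point *follows* $\mathcal H$ if its label at each level is $\mathcal H$ together with its cluster at that level.

For a partition $P$ of level $\ell$, define the 1-Lipschitz function
$$\operatorname{dep}_P(u)=\min\{\Delta_\ell,\ d_X(u,X\setminus P(u))\}.$$
We say that $P$ *fails* at $u$ if $\operatorname{dep}_P(u)\le(L+1)w_\ell$. Let $\operatorname{dep}_{\mathcal H,\ell}(u)$ be the minimum depth of $u$ in the first $\ell$ partitions of $\mathcal H$.

**Lemma 4.4.** *The hierarchies can be chosen so that, for every $u\in X$:*

*(a) at most $m$ partitions fail at $u$;*

*(b) at most $k^2/\varepsilon$ pairs $(\mathcal H,\ell)$ satisfy $\operatorname{dep}_{\mathcal H,\ell}(u)\le3w_\ell$.*

*Proof.* Let $g_\ell=\ln(|B(u,\Delta_\ell)|/|B(u,\Delta_\ell/8)|)$. Since $W\ge8$, we have $\sum_\ell g_\ell\le\ln n$.

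By Lemma 3.1, the expected number of failures is $O_k(\ln n/U)\le(3n)^{-1/m}$. By independence, $m$ or more failures occur with probability at most $1/(3n)$.

For a partition $P$ of level $\ell$, let $h_P$ count the levels $\ell'\ge\ell$ with $\operatorname{dep}_P(u)\le3w_{\ell'}$. The count in (b) is at most $\sum_Ph_P$. We have $\Pr[h_P\ge h]\le48g_\ell W^{1-h}/U$, and hence
$$\mathbb E(W/2)^{h_P}\le1+48g_\ell W/U.$$
The product of these expectations is $\exp(O_k(W\ln n/U))\le2$. Thus (b) fails with probability at most $2(W/2)^{-k^2/\varepsilon}\le1/(3n)$. Take a union bound over $u$. ∎

### 4.2 Repairing a Few Pairs

Take any set of at most $k^2$ types. Choose sets $S_t\subseteq[b]$ with $|S_t\setminus S_{t'}|\ge b/5$ for all $t\ne t'$. Uniformly random sets have this property with high probability. Reserve a hierarchy $\mathcal H_{t,i}$ for each $t$ and each $i\in S_t$.

Call $t$ *safe* for $u$ if at most $b/10$ of its hierarchies contain a partition failing at $u$. By Lemma 4.4(a), at most $10m/b\le12k/\varepsilon$ types are unsafe for $u$.

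**Lemma 4.5.** *Suppose each point $u$ has a safe type $t(u)$ and a list of fewer than $b/10$ types. Then $b$ trees cover every pair $u,v$ such that $t(v)$ equals $t(u)$ or is on the list of $u$.*

*Proof.* In each tree $i\in S_{t(u)}$, let $u$ follow $\mathcal H_{t(u),i}$. One of these hierarchies never fails at $u$, so pairs of equal type are covered.

For each listed $t'\ne t(u)$ that is the type of some point, let $p$ be a point of type $t'$ nearest to $u$. Choose $i\in S_{t'}\setminus S_{t(u)}$, not yet used by $u$, such that $\mathcal H_{t',i}$ never fails at $p$. The size bounds leave such an $i$. Let $u$ follow $\mathcal H_{t',i}$ in tree $i$.

Suppose $t(v)=t'$ and the pair $u,v$ has level $\ell$. Then both points are within $2d_X(u,v)\le w_\ell$ of $p$. They therefore lie in the cluster of $p$ at all levels up to $\ell$. ∎

### 4.3 Light Pairs

Take $b$ further trees, each with $b/\tau$ *code hierarchies* of its own. A *word* is a set containing one code hierarchy from each of these trees. Put $\zeta=b/\tau^3$.

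Given a sequence of words and a set $\mathcal K$ of code hierarchies, call a word $t$ *$\mathcal K$-damaged* if $|t\setminus\mathcal K|<b/2$. Call it *$\mathcal K$-bad* if it is damaged, or if it is disjoint from $t'\setminus\mathcal K$ for at least $\zeta$ earlier undamaged words $t'$.

**Lemma 4.6.** *There is a sequence of $N'=\tau^5b$ words such that:*

*(a) if $S$ is a subset of a word and $|S|\ge b/2$, then at most $b$ words are disjoint from $S$;*

*(b) if $|\mathcal K|\le5D$, then at most $10\tau b$ words are $\mathcal K$-bad.*

*Proof.* Choose the words independently and uniformly. Property (a) fails with probability at most $N'2^b\binom{N'}{b}e^{-b\tau/2}=o(1)$.

Call a set of $\zeta$ words *spread* if its union has size at least $3\zeta b/4$. When these words are exposed, each entry repeats an earlier one with probability at most $\tau^{-2}$. So all sets of $\zeta$ words are spread, except with probability $N'^{\zeta}2^{\zeta b}\tau^{-\zeta b/2}=o(1)$. We may therefore consider only spread sets in the definition of a bad word.

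Fix $\mathcal K$ and expose the words in order. The next word contains at most $b/10$ elements of $\mathcal K$ in expectation, so it is damaged with probability at most $e^{-b/4}$. A spread set of undamaged words contains at least $\zeta b/4$ hierarchies outside $\mathcal K$. The next word misses all of them with probability at most $e^{-\zeta\tau/4}$. Its conditional probability of being bad is thus at most
$$e^{-b/4}+(e\tau^8)^\zeta e^{-\zeta\tau/4}\le2e^{-\zeta\tau/8}.$$
Hence $10\tau b$ or more words are bad with probability at most $4^{N'}e^{-5b^2/(4\tau)}$. There are at most $2^{b^2/\tau}$ choices of $\mathcal K$, so a union bound finishes the proof. ∎

Define a *clock* at each point by summing over the code hierarchies:
$$\phi_\ell(u)=\sum_{\mathcal H}\operatorname{clip}\big(3-\operatorname{dep}_{\mathcal H,\ell}(u)/w_\ell\big),\qquad\Phi_\ell(u)=\sum_{\ell'\le\ell}\phi_{\ell'}(u),\qquad\Phi_0=0.$$
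By Lemma 4.4(b), $\Phi_\ell(u)\le k^2/\varepsilon\le(J-2)D$. For a pair $u,v$ of level $\ell$, summing a geometric series gives
$$|\Phi_{\ell'}(u)-\Phi_{\ell'}(v)|\le2b^2\beta=\min\{\gamma,1\}\qquad(\ell'\le\ell).\tag{4.1}$$

Let $\mathcal K_\ell(u)$ be the set of code hierarchies with $\operatorname{dep}_{\mathcal H,\ell}(u)\le w_\ell$. Define $\mathcal K^+_\ell(u)$ in the same way with $2w_\ell$, so that $|\mathcal K^+_\ell(u)|\le\phi_\ell(u)$. For $0\le h\le J-2$, put
$$\mathcal K^h(u)=\bigcup\big\{\mathcal K^+_\ell(u):(h-1)D\le\Phi_{\ell-1}(u),\ \Phi_\ell(u)\le(h+4)D\big\},$$
$$\mathcal K^h_\ell(u)=\bigcup\big\{\mathcal K_{\ell'}(u):1\le\ell'\le\ell,\ \Phi_{\ell'-1}(u)\ge hD\big\}.$$
Note that $|\mathcal K^h(u)|\le5D$.

For each word $t'$, define a subset $t'_h$, depending on $u$, of size at least $b/2$.

- If $t'$ is not $\mathcal K^h(u)$-damaged, let $t'_h=t'\setminus\mathcal K^h(u)$.
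- Otherwise let $t'_h=t'\setminus\mathcal K^h_\ell(u)$, for the largest $\ell\ge0$ that leaves at least $b/2$ elements.

The *list* of a word $t$ consists of the earlier words $t'$ with $t\cap t'_h=\emptyset$ for some $h$.

We claim that $u$ can choose a word $t(u)$ that is safe, is not $\mathcal K^h(u)$-bad for any $h$, and has a list of size at most $2b/\tau$. At most $12k/\varepsilon+10\tau^3b$ words are unsafe or bad. For each remaining word, the undamaged case contributes at most $J\zeta=b/\tau$ list entries. By Lemma 4.6, the damaged case contributes at most $10\tau^3b^2$ entries to all lists together. So it contributes more than $b/\tau$ entries to at most $10\tau^4b$ lists. Fewer than $N'$ words have been excluded, which proves the claim.

Let $u$ follow the hierarchies of $t(u)$ in the $b$ code trees. Add the $b$ trees of Lemma 4.5, with words as types.

Consider a pair of level $\ell\ge1$, named so that $t(v)$ is not later than $t(u)$. Put $h=\lfloor\Phi_{\ell-1}(u)/D\rfloor$. The pair is *light* if $\Phi_\ell(u)\le(h+3)D$, and *heavy* otherwise.

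**Lemma 4.7.** *These $2b$ trees cover every light pair.*

*Proof.* Write $t'=t(v)$, and form $t'_h$ from the point $u$. We first show that $t'_h$ avoids $\mathcal K_\ell(u)$.

If $t'$ is not $\mathcal K^h(u)$-damaged, this follows from $\mathcal K_\ell(u)\subseteq\mathcal K^h(u)$. Otherwise, (4.1) and the Lipschitz property of depth give
$$\mathcal K_\ell(u)\subseteq\mathcal K^h_\ell(u)\subseteq\mathcal K^h(v).$$
The word $t'$ is not $\mathcal K^h(v)$-damaged. So the level used to define $t'_h$ is at least $\ell$, and again $t'_h$ avoids $\mathcal K_\ell(u)$.

If $t'$ equals $t(u)$ or is on its list, Lemma 4.5 applies. Otherwise the two words share a hierarchy outside $\mathcal K_\ell(u)$. That hierarchy keeps $u$ and $v$ together at all levels up to $\ell$. ∎

### 4.4 Heavy Pairs

Give each block of the design $m+1$ hierarchies. If $e$ is link $r$ of a block, define
$$x_{e,\ell}(u)=\min_P\operatorname{clip}\Big(\operatorname{dist}\big(\operatorname{dep}_P(u)/w_\ell,\,[r,r+1]\big)\Big),$$
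where $P$ ranges over the level-$\ell$ partitions of that block. For $j\in[J]$, let
$$x^j_e(u)=\min_\ell\max\big\{x_{e,\ell}(u),\ \operatorname{clip}(\Phi_{\ell-1}(u)-jD)\big\}.$$
Only a failing partition can push a link below $1$, and it affects a single run. Thus $(x^1(u),\dots,x^J(u))$ is a history.

The point $u$ now chooses a type in $[N]$ that is safe and avoids $Y(z)$ for every sharp prefix $z$ of its history. This is possible because $12k/\varepsilon<N/2$. Its list consists of the neighbors of this type in the corresponding graphs $R(z)$. The list has size at most $\varepsilon k/20<b/10$. Add $b$ trees from Lemma 4.5, with a separate supply of hierarchies.

Finally, take one tree for each position. Suppose that, under the history of $u$, its type has seat $r$ of a block in this position. At level $\ell$, take the first level-$\ell$ partition $P$ of the block with $\operatorname{dep}_P(u)>rw_\ell$. It exists by Lemma 4.4(a). Label $u$ by the identity of $P$ and the cluster $P(u)$.

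*Proof of Theorem 4.3.* We have used $k'+3b$ trees, and only heavy pairs remain. Let $u,v$ be heavy, with $\ell$ and $h$ as above, and put $j=h+2$. By (4.1), both points satisfy $\Phi_{\ell-1}\le jD$ and $\Phi_\ell\ge jD+1$. Hence, at both points,
$$x^j_e=\min_{\ell'\le\ell}x_{e,\ell'}.$$
This snapshot is sharp. Indeed, a depth at distance in $(0,1)$ from $[r,r+1]$ lies in an adjacent unit interval. Moreover, levels beyond $\ell$ do not affect $x^1,\dots,x^j$. By (4.1), the length-$j$ histories of $u$ and $v$ are within $\gamma$ of each other.

If the two types are equal, or the type of $v$ is listed by $u$, then Lemma 4.5 covers the pair. Otherwise stability supplies a block and an interval $[r_1,r_2]$ containing both seats.

For every partition $P$ of this block at a level $\ell'\le\ell$, the number $\operatorname{dep}_P(u)/w_{\ell'}$ is farther than $1/2$ from $[r_1,r_2]$. The corresponding number for $v$ differs from it by at most $\beta\le1/2$. So both points select the same partition. In that partition, $u$ has depth greater than $w_{\ell'}\ge d_X(u,v)$. Their labels therefore agree at all levels up to $\ell$. ∎

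## 5 Continuous Rounding

Let $\Omega$ be a finite set and let $\Delta(\Omega)$ be its probability simplex. We identify $p\in\Delta(\Omega)^M$ with a product distribution on $\Omega^M$. Convex combinations are taken coordinate by coordinate.

For a map $\xi:Z\to\Omega^M$, its *variation* at $z$ is $\sum_{c=1}^M(v_c-1)$, where $v_c$ is the number of values that $\xi_c$ takes in every sufficiently small neighborhood of $z$.

**Theorem 5.1 (Continuous Rounding).** *Let $Z$ be a compact subset of a finite union of $d$-dimensional affine subspaces of a Euclidean space, where $d\ge1$. Let $\alpha>0$, $0<\theta<1$, and $M\ge32d/\theta^4$. For each $z\in Z$, let $f_z$ be a 1-Lipschitz function on $\Omega^M$ and let $\mathcal P_z\subseteq\Delta(\Omega)^M$ be convex. Assume that:*

1. *$\mathbb E_pf_z\le\alpha$ for all $p\in\mathcal P_z$;*
2. *every $y\in Z$ has a distribution $p^y$ such that $p^y\in\mathcal P_z$ and $f_z\le f_y+\alpha$ for all $z$ near $y$.*

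*Then there is a map $\xi:Z\to\Omega^M$ such that, at every $z$, we have $f_z(\xi(z))\le3\alpha+11\theta M$ and the variation of $\xi$ is at most $9\theta M$.*

The bounds do not depend on $|\Omega|$, which is essential below.

The proof moves a family of distributions toward the vertices of $\Delta(\Omega)^M$. We measure the remaining distance by $\operatorname{def}(p)=M-\|p\|_2^2$. The first lemma provides many directions in which to move.

**Lemma 5.2.** *Let $g:\Omega^M\to(0,\infty)$ and $F(p)=\ln\mathbb E_pg-\frac{\theta^2}{2}\|p\|_2^2$. Let $E=\bigoplus_cE_c$, where $E_c$ consists of the zero-sum vectors supported on the support of $p_c$. If $\operatorname{def}(p)\ge\theta M$, then $\nabla^2F(p)$ is negative definite on a subspace of $E$ of dimension at least $\theta^4M/8$.*

*Proof.* Put $\mu=\theta^2$, and let $\nu$ be the distribution on $\Omega^M$ proportional to $g\cdot p$. For $\delta\in E$, write $h_c=\delta_c/p_c$. Then
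$$\mathbb E_{p+\delta}\,g=\mathbb E_pg\cdot\mathbb E_\nu\prod_c(1+h_c).$$
Differentiating twice gives
$$\nabla^2F[\delta,\delta]\le\mathbf B(\delta)-\mathbf D(\delta)-\mu\|\delta\|_2^2,$$
where $\mathbf B(\delta)=\mathbb E_\nu(\sum_ch_c)^2$ and $\mathbf D(\delta)=\sum_c\mathbb E_\nu h_c^2$.

The form $\mathbf B$ is positive semidefinite, and $\mathbf D=\bigoplus_c\mathbf D_c$ is its block diagonal. So $(\mathbf D+\mu)^{-1}\mathbf B$ has nonnegative eigenvalues, and its trace is
$$\dim E-\sum_c\operatorname{tr}\,\mu(\mathbf D_c+\mu)^{-1}.$$
At least $\sum_c\operatorname{tr}\mu(\mathbf D_c+\mu)^{-1}$ of these eigenvalues are therefore less than $1$. The Hessian is negative definite on the span of the corresponding eigenvectors.

The form $\mathbf D_c$ is the restriction to a hyperplane of the diagonal form with entries $\nu_c(\omega)/p_c(\omega)^2$. By eigenvalue interlacing, there is a letter $\omega^*$ such that, summing over the support of $p_c$,
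$$\operatorname{tr}\mu(\mathbf D_c+\mu)^{-1}\ge\sum_{\omega\ne\omega^*}\frac{\mu p_c(\omega)^2}{\nu_c(\omega)+\mu p_c(\omega)^2}\ge\frac{\mu(1-\max p_c)^2}{1+\mu}\ge\frac\mu8\big(1-\|p_c\|_2^2\big)^2.$$
The middle step is Cauchy–Schwarz. Summing over $c$ gives at least $\mu\operatorname{def}(p)^2/(8M)\ge\theta^4M/8$. ∎

*Proof of Theorem 5.1.*

*(i) Making the data Lipschitz in $z$.* Combine the $p^y$ with a finite Lipschitz partition of unity. This gives a Lipschitz family $p_z\in\mathcal P_z$. For $z$ near $y$, we have $\mathbb E_{p_z}f_y\le2\alpha$. A second partition of unity combines the $f_y$ into 1-Lipschitz functions $\tilde f_z$, depending on $z$ in a Lipschitz manner, with
$$f_z\le\tilde f_z+\alpha,\qquad\mathbb E_{p_z}\tilde f_z\le2\alpha.$$
Let $F_z$ be the function of Lemma 5.2 for $g=e^{\theta\tilde f_z}$. In the next two steps, constants may depend on all the data, but not on the small parameter $\eta$.

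*(ii) Choosing a direction for all $z$ at once.* For $h\in\mathbb R^{M\times\Omega}$, define $\delta=\delta(p,h)$ by $\delta_c=p_c\cdot(h_c-\mathbb E_{p_c}h_c)$. This linear map is onto $E$. Let $Q_{z,p}(h)=\nabla^2F_z(p)[\delta,\delta]$.

Lemma 5.2 and compactness give a constant $a>0$ such that $Q_{z,p}$ has at least $d+3$ eigenvalues below $-2a$ whenever $\operatorname{def}(p)\ge\theta M$. For such $p$, the form
$$Q'_{z,p}(h)=Q_{z,p}(h)+a\|h\|_2^2+\eta^{-2}\big(\langle\nabla F_z(p),\delta\rangle^2+\langle p,\delta\rangle^2\big)$$
has at least $d+1$ eigenvalues below $-a$.

Consider any Lipschitz family $p_z$, and let $Z'=\{z:\operatorname{def}(p_z)\ge\theta M\}$. Let $S_z$ be the negative part of the matrix of $Q'_{z,p_z}$. It is Lipschitz in $z$.

For $z\in Z'$ and a uniformly random $v$ in the unit ball, $\Pr[\|S_zv\|\le t]=O(t^{d+1})$. The set $Z'$ has a $t$-net of size $O(t^{-d})$. Letting $t\to0$, we find one $v$ with $S_zv\ne0$ on all of $Z'$. (The constants in this net argument are not used again.)

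The unit vector $h(z)=S_zv/\|S_zv\|$ is Lipschitz on $Z'$ and satisfies $Q'_{z,p_z}(h(z))<0$. The corresponding $\delta$ therefore satisfies
$$\nabla^2F_z[\delta,\delta]\le-a,\qquad|\langle\nabla F_z,\delta\rangle|+|\langle p_z,\delta\rangle|=O(\eta).$$
Since the Hessian is bounded, we also have $\|\delta\|_2^2\ge a'$ for a constant $a'>0$.

*(iii) Moving toward the vertices.* For a small constant $t_0\le1/2$, replace $p_z$ by
$$p_z+t_0\operatorname{clip}\big(\operatorname{def}(p_z)/(\theta M)-1\big)\,\delta.$$
This is again a Lipschitz family of product distributions. By Taylor's theorem, the step raises $F_z$ and $\operatorname{def}(p_z)$ by at most $O(\eta)$. If $\operatorname{def}(p_z)\ge2\theta M$, it lowers $\operatorname{def}(p_z)$ by at least $a't_0^2-O(\eta)$.

Perform $\lceil2M/(a't_0^2)\rceil$ steps with $\eta$ sufficiently small. For each $z$, the defect falls below $2\theta M$ at some time. The final family $p'_z$ thus has $\operatorname{def}(p'_z)\le3\theta M$, and $\ln\mathbb Ee^{\theta\tilde f_z}$ has risen by at most $\theta^2M$. Jensen's inequality and (3.1) give
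$$\mathbb E_{p'_z}\tilde f_z\le2\alpha+2\theta M.$$

*(iv) Rounding.* Let $\xi_c(z)$ be the letter of $p'_z$-probability greater than $2/3$ in coordinate $c$, or a fixed default letter if there is none. At most $3\operatorname{def}(p'_z)$ coordinates have no such letter. Each of them takes at most two values near $z$, and all other coordinates are locally constant. So the variation is at most $9\theta M$.

A sample from $p'_z$ differs from $\xi(z)$ in at most $3\operatorname{def}(p'_z)\le9\theta M$ coordinates in expectation. The bound on $f_z(\xi(z))$ follows. ∎

## 6 Construction of Stable Designs

**Theorem 6.1.** *There is an integer $k_0=k_0(\varepsilon)$ such that every sufficiently large multiple $k$ of $k_0$ admits a stable design with at most $(1+\varepsilon)k$ positions and $25k/\varepsilon\le N\le k^2$ types.*

*Proof of Theorem 1.1.* Theorems 4.3 and 6.1 give covers by at most $(1+4\varepsilon)k$ trees with distortion $O_k(n^{(1+O(\varepsilon))/k^2})$, for all large multiples $k$ of $k_0$. Given a large number of available trees, take the largest such $k$ that fits, and rescale $\varepsilon$. The matching lower bound is [CHTX26, Theorem 1.1]. ∎

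We choose the parameters for Theorem 6.1 in the following order:

1. $K=\lceil1/\varepsilon\rceil$;
2. a small $\sigma_0>0$, depending on $\varepsilon$;
3. $\rho=\min\{\varepsilon,\sigma_0/2\}$;
4. a large integer $T$;
5. a large multiple $L$ of $T$;
6. a large multiple $q$ of $KT$.

Set $k=Kq$ and $N=Lq$. We will apply Theorem 5.1 with $d=3mJ\le3JK^2q^2$.

We write $o(1)$ for a quantity tending to zero as $q\to\infty$ with $L$ fixed. We write $o_L(1)$ for a quantity whose limit superior as $q\to\infty$ tends to zero as $L\to\infty$. All estimates are uniform over histories.

The design has *main* blocks in $k$ positions, and *cleanup* blocks in further positions. The numbers of both depend only on the parameters above, so the spaces $Z_j$ are fixed in advance.

### 6.1 Active Blocks

Each stage has $kq$ main blocks, numbered $a=1,\dots,kq$ and assigned cyclically to the $k$ positions. The *weight* of a block in a snapshot $x$ is
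$$\operatorname{wt}_x(a)=\frac1{N^2}\sum_{r,r'\in[L]}\min\big(\{1\}\cup\{2x_e:e\text{ lies between seats }r\text{ and }r'\}\big).$$
It lies between $L/N^2$ and $1/q^2$.

Given a history, define real numbers $A_1,A_2,\dots$ in order. Block $a$ of stage $j$ has *activity* $\operatorname{clip}(A_j-a+1)$. We let $A_j\ge0$ be the least number for which the blocks of stages at most $j$, counted with their activities, have total $x^j$-weight at least $1-\rho$. A block is *active* if its activity is $1$.

**Lemma 6.2.** *Each $A_j$ exists and is continuous on $Z_j$. Each position has at most $(1-\varepsilon)q+J+1$ active blocks.*

*Proof.* Take any $A=\lceil(1-\varepsilon)kq\rceil$ main blocks. Cut them at the $m$ runs of a snapshot, and delete the at most two seats inside each run. This leaves at most $A+m$ intervals, with all links equal to $1$, containing at least $AL-2m$ seats. For $L\ge2K/\varepsilon$, Cauchy–Schwarz shows that the total weight is at least
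$$\frac{(A-2m/L)^2}{(A+m)q^2}\ge\frac{(1-2\varepsilon)^2k^2}{(1-4\varepsilon)k^2}\ge1.$$
So $A_j$ exists, and fewer than $A$ blocks are ever active. The active blocks form an initial segment in each stage, which gives the bound for each position. Continuity holds because the weights are continuous and bounded away from zero. ∎

### 6.2 Filling the Main Blocks

Divide each stage into $KT$ *batches* of $q^2/T$ consecutive blocks. Fill each batch in $T$ *rounds*, each of which fills the next $L/T$ seats of every block. There are $JKT^2$ rounds in total, independently of $L$ and $q$. Order the seats by round, and arbitrarily within a round.

Every main seat of stage $j$, whether active or not, will *hold* a type that is a function on $Z_j$. A *cell* is a pair consisting of a type and a position, so each seat also holds a cell. A seat of an active block *owns* its cell if no earlier seat of an active block holds that cell. The design seats a type exactly in the seats that hold it and own their cells.

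The *array* of a batch has a row for each block $a$. Its entry $\xi(a,0)$ is the position of the block. Its further entries $\xi(a,r)$ are the types held by the seats filled so far. An array is *$\eta$-quasirandom* if
$$\Big|\mathbb E_a\prod_rf_r(\xi(a,r))-\prod_r\mathbb Ef_r\Big|\le\eta$$
for all functions $f_r$ with values in $[-1,1]$. Before its first round, a batch is $0$-quasirandom.

Fix a round of stage $j$ and a history in $Z_j$. We use the following terms.

- Seats of this round are *new*. Seats from earlier rounds of this batch are *old*.
- A *new pair* consists of a new seat and an old seat of the same active block. We fix an order on these pairs.
- Two seats of a block are *joined* if all links between them are at least $1/2$ in $x^j$.
- $\mathcal F$ is the symmetric set of pairs of types not held by joined seats of an active block in an earlier batch.
- $\mathcal C$ is the set of cells not held by an active block in an earlier batch.

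A new seat of an active block *clashes* if it does not own its cell. A new pair *clashes* if its unordered pair of types is outside $\mathcal F$, is held by two old seats of one active block, or is held by an earlier new pair.

**Lemma 6.3.** *The rounds can be filled in order so that, after each round and for every history:*

*(a) the array of the batch is within Hamming distance $o_L(1)Lq^2$ of an $o(1)$-quasirandom array;*

*(b) the variation of the new seats is $o_L(1)Lq^2$;*

*(c) at most $(\frac2{\rho T^3}+o_L(1))Lq^2$ new seats and at most $(\frac2{\rho T^3}+o_L(1))N^2$ new pairs clash.*

We argue by induction on the round. The first step shows that, wherever the earlier blocks were cut, the available pairs and cells are still spread evenly.

**Lemma 6.4.** *Suppose (a) holds for all earlier batches, and the current batch has an active block. Then there are functions*
$$G:[N]^2\to[0,2/\rho],\qquad H:[N]\times[k]\to[0,2/\rho]$$
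*within $o(1)$ of the constant $1$ in cut norm. Apart from an $o_L(1)$ fraction of their entries, they vanish outside $\mathcal F$ and $\mathcal C$, respectively.*

*Proof.* Apply the regularity lemma to $\mathcal F$, viewed as a bipartite graph. Let its error tend to zero slowly enough that, in each of the quasirandom arrays from (a), the parts containing the entries of a random row are within $o(1)$ of independent in total variation.

Call a pair of parts *thin* if its density is below $\rho/2$. Put $G=1$ on thin pairs. On every other pair, let $G$ be $1_{\mathcal F}$ divided by the density. Then $G$ is within $o(1)$ of $1$ in cut norm. Let $F$ be the indicator of the union of the thin pairs, and let $\bar F$ be its mean. It remains to show that $\bar F=o_L(1)$.

Let $t_1,\dots,t_L$ be independent uniform types. By (3.1) and a union bound over intervals, with probability $1-o_L(1)$ every interval $I$ of length at least $\sqrt L$ satisfies
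$$\sum_{r,r'\in I}F(t_r,t_{r'})\le(\bar F+L^{-1/8})|I|^2.$$
This event depends only on the parts containing the $t_r$. It therefore holds for all but an $o_L(1)$ fraction of the rows of the quasirandom arrays.

Now sum over the maximal intervals of joined seats in the active blocks of earlier batches. Short intervals contribute at most $L^{3/2}$ per block. Returning to the actual arrays changes the sum by $o_L(1)N^2$, since a seat lies in at most $2L$ ordered pairs. The current batch has an active block, so $A_j>0$ and the earlier active blocks have total weight at most $1-\rho$. Hence at most $((1-\rho)\bar F+o_L(1))N^2$ pairs counted by $F$ lie outside $\mathcal F$. By thinness, at least $(1-\rho/2)\bar FN^2$ do. Thus $\bar F=o_L(1)$.

Construct $H$ from $\mathcal C$ in the same way, and let $F$ now indicate its thin pairs. In all but an $o_L(1)$ fraction of the quasirandom rows,
$$\sum_{r\ge1}F(\xi(a,r),\xi(a,0))\le L\,\mathbb E_tF(t,\xi(a,0))+L^{2/3}.$$
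By Lemma 6.2, at most $((1-\varepsilon)\bar F+o_L(1))Nk$ cells counted by $F$ lie outside $\mathcal C$. At least $(1-\rho/2)\bar FNk$ do, and $\rho\le\varepsilon$. Again $\bar F=o_L(1)$. ∎

*Proof of Lemma 6.3.* We apply Theorem 5.1 to the $M=Lq^2/T^2$ new seats, with $\Omega=[N]$ and $Z=Z_j$.

*(i) The convex sets.* We consider distributions in which all new seats of block $a$ have the same law $p_a$. At a history $z$, let $\lambda(t,t')$ be the expected number of new pairs whose new seat holds $t$ and whose old seat holds $t'$. Let $\kappa(t,i)$ be the expected number of new seats of active blocks that hold the cell $(t,i)$. Define $\mathcal P_z$ by the conditions
$$\sup_{|f|\le1}\mathbb E_a\big|\mathbb E_{p_a}f-\mathbb Ef\big|\le\eta_1,\tag{6.1}$$
$$\sum\Big(\lambda-\frac{2}{\rho T^2}1_{\mathcal F}\Big)_+\le\eta_2N^2,\qquad\sum\Big(\kappa-\frac2{\rho T^2}1_{\mathcal C}\Big)_+\le\eta_2Lq^2.\tag{6.2}$$
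These conditions are convex. The errors $\eta_1=o(1)$ and $\eta_2=o_L(1)$ are those obtained in the next step.

*(ii) A distribution that works near $y$.* Take $G$ and $H$ from Lemma 6.4 at $y$. If the batch has no active block at $y$, take $G=H=1$. Let $\tilde\xi$ be a quasirandom array close to the current array at $y$. Put
$$\omega(a,t)=H(t,\tilde\xi(a,0))\prod_{r\text{ old}}G(t,\tilde\xi(a,r)).$$
This is bounded in terms of $L$ and $\rho$.

By the cut norm bound, almost all rows of $G$ and $H$ have mean $1+o(1)$. So do the pointwise products of almost all pairs of rows. Quasirandomness therefore gives
$$\mathbb E_a\omega(a,t)=1+o(1),\qquad\mathbb E_a\omega(a,t)\omega(a,t')=1+o(1)$$
for all but an $o(1)$ fraction of $t$ and of $(t,t')$. Expanding the square, we obtain, uniformly over $|f|\le1$,
$$\mathbb E_a\big(\mathbb E_t(\omega(a,t)-1)f(t)\big)^2=o(1).$$
Let $p_a$ be proportional to $\omega(a,\cdot)$, or uniform if that function vanishes. The case $f=1$ shows that normalization changes the joint law of $(a,t)$ by $o(1)$. Condition (6.1) follows.

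For any function $|F|\le1$ and any old $r$, apply quasirandomness separately for each $t$. This gives
$$\mathbb E_{a,t}\,\omega(a,t)F(t,\tilde\xi(a,r))=\mathbb E\,GF+o(1).$$
So for uniform $a$ and $t\sim p_a$, the pair $(t,\tilde\xi(a,r))$ has density $G$, up to $o(1)$ in $L^1$. Similarly, $(t,\tilde\xi(a,0))$ has density $H$.

There are at most $N^2/T^2$ new pairs and at most $Nk/T^2$ new seats. Replacing $\tilde\xi$ by the actual array changes $\lambda$ by $o_L(1)N^2$ in total. Together with Lemma 6.4, this proves (6.2) at $y$. If the batch has no active block, both $\lambda$ and $\kappa$ vanish.

Now let $z$ be sufficiently near $y$. Being active and being joined are closed conditions, so the corresponding sets can only shrink. At most $J$ blocks cease to be active. By (b) for earlier rounds, only $o_L(1)Lq^2$ seats change their types. Hence $\mathcal F$ loses only $o_L(1)N^2$ pairs, and $\mathcal C$ loses only $o_L(1)Lq^2$ cells. So (6.2) also holds at $z$, with a suitable $\eta_2=o_L(1)$.

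*(iii) Every distribution in $\mathcal P_z$ succeeds on average.* Append the random new seats to a quasirandom array close to the current one. By (6.1), each average in the definition of quasirandomness has the required expectation up to $o(1)$.

By multilinearity, it suffices to check the $e^{O(q)}$ choices of $\pm1$-valued test functions. The $q^2/T$ rows are independent, so a deviation of $q^{-1/4}$ has probability $e^{-\Omega(q^{3/2})}$. The extended array is therefore $\eta_3$-quasirandom with probability $1-o(1)$, for some $\eta_3=o(1)$. Let $C_0$ be the distance from the actual extended array to the set of $\eta_3$-quasirandom arrays. Then $\mathbb EC_0=o_L(1)Lq^2$.

Let $C_1$ and $C_2$ count the clashing seats and the clashing pairs. Each is a fixed total minus a number of distinct newly held items. Hence $C_1$ is 1-Lipschitz and $C_2$ is $L$-Lipschitz.

In a quasirandom array, only an $o(1)$ fraction of rows repeat a type. So all but $o_L(1)Lq^2$ old seats hold a type that no other old seat of their block holds. For new pairs using these old seats, a clash with another new pair must involve a different, independent, new seat.

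Let $\operatorname{old}(t,t')$ count the ordered pairs of old seats of one active block that hold $(t,t')$. Then
$$\mathbb EC_2\le o_L(1)N^2+\sum_{t,t'}\lambda(t,t')\min\big\{1,\ 1_{(t,t')\notin\mathcal F}+\operatorname{old}(t,t')+\lambda(t,t')+\lambda(t',t)\big\}.$$
The batch has only $N^2/T$ ordered pairs of seats sharing a block. So (6.2) gives
$$\mathbb EC_2\le B_2:=\Big(\frac2{\rho T^3}+o_L(1)\Big)N^2.$$
The same calculation with $\kappa$ and the $Lq^2/T$ seats of the batch gives
$$\mathbb EC_1\le B_1:=\Big(\frac2{\rho T^3}+o_L(1)\Big)Lq^2.$$

*(iv) Rounding.* Define the 1-Lipschitz function
$$f_z=\max\{C_0,\ C_1-B_1,\ (C_2-B_2)/L\}.$$
By (iii) and (3.1), $\mathbb E_pf_z=o_L(1)Lq^2$ for every $p\in\mathcal P_z$. The last paragraph of (ii) shows that $f_z\le f_y+o_L(1)Lq^2$ for $z$ near $y$. Theorem 5.1 applies with $\alpha=o_L(1)Lq^2$ and $\theta=(32d/M)^{1/4}=o_L(1)$. It gives (a), (b), and (c). ∎

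### 6.3 Counting the Served Pairs

Fix $j$, and let $Z$ be the space of sharp histories of length $j$. A pair of distinct types is *served* at $z\in Z$ if some block of stage at most $j$ gives them fixed seats throughout a neighborhood of $z$. We also require these seats to lie in an interval of at least two seats whose links exceed $1/2$ in $x^j$. Being served is an open condition.

**Lemma 6.5.** *For every $z\in Z$, the main blocks serve all but $\sigma_0N^2$ pairs.*

*Proof.* The active blocks have total weight at least $1-\rho-J/q^2$. By sharpness, in a maximal interval with positive links, only the first and last links can be below $1$. So the active blocks contain at least $(1-\rho-o_L(1))N^2$ ordered pairs of seats with all intermediate links equal to $1$.

Delete the pairs whose seats belong to the same round, the clashing pairs, and the pairs containing a clashing seat. Summing Lemma 6.3(c) over all rounds, this deletes $(O(JK/(\rho T))+o_L(1))N^2$ pairs.

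The remaining seat pairs hold distinct pairs of types. Indeed, a repetition within one batch is a clash. For a repetition between batches, the earlier seats were joined when the later batch was filled, because snapshots decrease along a history. So that repetition is also a clash.

Finally, delete the pairs containing a seat that does not own the same cell throughout a neighborhood of $z$. An owner can lose its cell in three ways: its block ceases to be active, its own type changes, or an earlier seat takes its cell. Each additional value of an earlier seat displaces at most one owner. By Lemma 6.3(b), only $o_L(1)Lq^2$ seats are affected.

All remaining pairs are served. Choosing $T$, then $L$, then $q$ sufficiently large proves the lemma. ∎

### 6.4 Cleaning Up

We now reduce the graph of unserved pairs to small maximum degree. Call a family of finite sets indexed by $Z$ *closed* if it can only shrink near each point, and *open* if it can only grow. The graphs of unserved pairs form a closed family.

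**Lemma 6.6.** *Let $R_0(z)$ be a closed family of graphs on $[N]$, each with at most $\sigma N^2$ edges, where $\sigma\le\sigma_0$.*

*(a) There is an open family of sets of at most $2\sigma^{0.1}N$ types whose deletion leaves a closed family $R_1(z)$ of maximum degree at most $\sigma^{0.9}N$.*

*(b) If $\sigma\ge L^{-3/2}$, then blocks of stage $j$ in $\lceil\sigma^{0.1}q\rceil$ new positions can serve all but $\sigma N^2/2$ edges of $R_1(z)$, for every $z\in Z$.*

*Proof.* (a) The types of degree above $\sigma^{0.9}N$ form a closed family of sets of size at most $2\sigma^{0.1}N$. At $z$, take the union of these sets over a small open ball about $z$. This gives an open family. By the Lebesgue number lemma, for a small enough radius each such union is contained in one of the original sets.

(b) Put $s=\lceil\sigma^{0.7}L\rceil$ and $p^*=s^2/(\sigma N^2)$. Take $M\in[4/p^*,5/p^*]$ blocks, divided equally among the new positions. Then
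$$M/q^2\ge\min\{\sigma_0^{-0.4},L^{1/2}\}.$$
For small $\sigma_0$ and large $L$, we therefore have $M\ge32d/\theta^4$ with $\theta=10^{-3}$, and $m\le M/500$.

Each block chooses either a copy of $K_{s,s}$ on the types or nothing. It gives its first seat to each vertex of the copy that was not chosen by an earlier block in the same position. Under histories that are not sharp, it seats nobody.

Let $f_z$ count the edges of $R_1(z)$ for which no block both chooses the edge and seats its two ends. Changing one block removes at most $s^2$ of its own edges. It also displaces at most $2s$ seated types, each with $s$ edges. So $f_z$ is $3s^2$-Lipschitz. Also, $f_z\le f_y$ for $z$ near $y$.

Let $\mathcal P_z$ consist of the distributions in which all blocks have a common law satisfying two conditions. Each type is chosen with probability at most $\sigma^{-0.1}s/N$, and the edge probabilities $p(e)$ satisfy
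$$\sum_{e\in R_1(z)}(1-p(e)/p^*)_+\le\sigma N^2/100.$$
These conditions are convex.

To find $p^y$, greedily pack edge-disjoint copies of $K_{s,s}$ into $R_1(y)$. Only $o(N^2)$ edges remain. There are at most $1/p^*$ copies, and each type lies in at most $\sigma^{0.9}N/s$ of them. Choose each copy with probability $p^*$. This distribution belongs to $\mathcal P_z$ for all $z$ near $y$.

Under any distribution in $\mathcal P_z$, an edge $e$ is chosen by no block with probability at most $e^{-4}+(1-p(e)/p^*)_+$. Otherwise, condition on the first block that chooses it. Each earlier block then contains an end of $e$ with probability at most $4\sigma^{-0.1}s/N$. Summing over the blocks in that position gives at most $20\sigma^{0.1}$. Thus $\mathbb Ef_z\le\sigma N^2/20$ when $\sigma_0$ is small.

Apply Theorem 5.1 to $f_z/(3s^2)$. We obtain choices with $f_z\le3\sigma N^2/20+33\theta Ms^2$ and variation at most $9\theta M$. Each unit of variation prevents at most $3s^2$ further edges from being served. At most $m$ blocks have a link below $1$, and they account for at most $ms^2$ edges. The number of unserved edges is therefore at most
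$$3\sigma N^2/20+60\theta Ms^2+ms^2\le\sigma N^2/2.\qquad∎$$

*Proof of Theorem 6.1.* For each $j$, start from Lemma 6.5. Apply Lemma 6.6 to the remaining unserved graph with $\sigma=\sigma_0,\sigma_0/2,\sigma_0/4,\dots$. When $\sigma$ falls below $L^{-3/2}$, apply part (a) once more and stop.

Over all stages, this uses at most $J(15\sigma_0^{0.1}q+O(\log L))\le\varepsilon k$ new positions. For each $j$, the deleted types form an open family $Y(z)$ of size at most $30\sigma_0^{0.1}N\le N/(2J)$. The final graph $R^*(z)$ has maximum degree at most $L^{-1.35}N\le\varepsilon k/(20J)$. Every pair of distinct types outside $Y(z)$ is either served at $z$ or is an edge of $R^*(z)$.

Each $y\in Z$ has a neighborhood $O_y$ on which $Y(y)\subseteq Y(\cdot)$ and every pair served at $y$ is served by the same seats. By compactness, there is a $\gamma>0$, common to all stages, such that the closed $\gamma$-ball about each $z$ lies in some $O_y$. Fix such a $y$ and set $R(z)=R^*(y)$.

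Let $z',t,t'$ be as in Definition 4.2. Both types lie outside $Y(y)$ and are nonadjacent in $R^*(y)$, so their pair is served at $y$. The same seats serve it at both $z$ and $z'$. The design is therefore stable.

Finally, $N=Lk/K$ lies between $25k/\varepsilon$ and $k^2$ when $L$, and then $q$, are large. We may take $k_0=K^2T$. ∎
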